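\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\Sn{{\mathbb S}^n}
\def\Ric{{\rm Ric}}
\def\Crit{{\rm Crit}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of existence and compactness\\ for the $\sigma_k$-Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Nguyen and Wang on prescribing the $\sigma_k$-curvature on $\Sn$ for $n\ge 3$ and $k\ge n/2$. An elementary integral bound for $n$-superharmonic functions replaces the pointwise analysis of blow-up. Imposing the Kazdan--Warner identity as a constraint removes the Lyapunov--Schmidt reduction.
\end{abstract}

\tableofcontents

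\section{Introduction}

Which functions on the sphere are the Gaussian or scalar curvature of a metric conformal to the round metric $g_0$? This is the Nirenberg problem. A priori estimates and existence criteria of degree type were obtained for it by Chang and Yang \cite{CY87,CY91}, Bahri and Coron \cite{BC}, Chang, Gursky and Yang \cite{CGY} and Li \cite{Li95}, among many others.

This paper concerns its fully nonlinear analogue. For a metric $g$ in dimension $n\ge3$, let
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}\,g\Big)
\]
be the Schouten tensor and $\lambda(A_g)$ its eigenvalues with respect to $g$. Let $\sigma_k$ be the $k$-th elementary symmetric function and $\Gamma_k\subset\RR^n$ the component of $\{\sigma_k>0\}$ containing $(1,\dots,1)$. We write $\sigma_k(g)=\sigma_k(\lambda(A_g))$, and we call a $C^2$ metric $g$ \emph{admissible} if $\lambda(A_g)\in\Gamma_k$ everywhere. Given $K>0$, one looks for $v>0$ such that $g_v=v^{4/(n-2)}g_0$ satisfies
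\begin{equation}\label{eq}
\sigma_k(g_v)=K,\qquad \lambda(A_{g_v})\in\Gamma_k\qquad\text{on }\Sn .
\end{equation}

Throughout, $\nabla$ and $\Delta$ refer to $g_0$, and gradients on $\Sn\subset\RR^{n+1}$ are regarded as vectors in $\RR^{n+1}$. Euclidean derivatives are denoted by $D$. Assume that
\begin{equation}\label{nd}
|\nabla K|+|\Delta K|>0\quad\text{on }\Sn .
\end{equation}
Then $\Crit_-(K)=\{\nabla K=0,\ \Delta K<0\}$ is compact. Let $\deg(\nabla K,\Crit_-(K))$ be the total index of $\nabla K$ in an open neighborhood of this set whose closure lies in $\{\Delta K<0\}$. This integer is stable under $C^2$-small perturbations of $K$. For a Morse function it is the sum of ${\rm sign}\det\nabla^2K$ over $\Crit_-(K)$.

\begin{theorem}[Li, Nguyen and Wang \cite{LNW}]\label{main}
Let $n\ge3$ and $n/2\le k\le n$, and let $K\in C^2(\Sn)$ be positive and satisfy \eqref{nd}.
\begin{itemize}
\item[(a)] There is $C_*=C_*(n,K)$ such that every positive $C^2$ solution of \eqref{eq} satisfies $\|\ln v\|_{C^2(\Sn)}\le C_*$.
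\item[(b)] If $\deg(\nabla K,\Crit_-(K))\ne(-1)^n$, then \eqref{eq} has a positive solution.
\end{itemize}
\end{theorem}

The case $n=4$, $k=2$ is due to Chang, Han and Yang \cite{CHY}. The proof in \cite{LNW} starts from the result of Li and Nguyen \cite{LN} that blow-up occurs at a single isolated point. It then establishes an optimal pointwise decay estimate, by H\"older estimates for admissible metrics if $k>n/2$, and by a Moser iteration or by barriers built from radial solutions if $k=n/2$. Existence is obtained by deforming $K$ until it is almost constant and computing a degree through a Lyapunov--Schmidt reduction.

We give a proof that needs none of these steps and treats all $k\ge n/2$ at once. It is organized around the vector
\begin{equation}\label{V}
V(g)=\int_{\Sn}\nabla K\,dv_g\in\RR^{n+1},
\end{equation}
which vanishes on solutions by the Kazdan--Warner identity. There are two simplifications.

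First, to analyze $V$ along a blow-up sequence, one only needs the second moments of the rescaled volume measures to converge. As in \cite{GV,LN}, we use that admissible metrics have $\Ric\ge0$ when $k\ge n/2$. The convergence then comes from the following lemma, applied to the complement of the bubble. Its hypotheses on the size of $\omega$ involve only the boundary, so nothing has to be known about further blow-up points.

\begin{lemma}\label{BM}
Let $B\subset\RR^n$ be a ball, $n\ge3$, and $p>0$. Let $\omega\in C^2(\bar B)$ be such that $e^{2\omega}|dy|^2$ has non-negative Ricci curvature. If
\[
\omega\le0\ \text{ on }\partial B\qquad\text{and}\qquad\int_{\partial B}|D\omega|^{n-1}\le e^{-(n-1)(p+1)},
\]
then $\int_Be^{p\omega}\,dy\le 3e^p|B|$.
\end{lemma}

The lemma combines two known facts, both reproved below in a few lines. One is that $\omega$ is $n$-superharmonic, which was observed and exploited by Ma and Qing \cite{MQ}. The other is a crude form of the Brezis--Merle inequality \cite{BrM} for the $n$-Laplacian; see Aguilar and Peral \cite{AP}.

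Second, let $\kappa=\sigma_k(g_0)=2^{-k}\binom nk$. In place of the usual homotopy we consider the system
\begin{equation}\label{system}
\sigma_k(g)+\Lambda\cdot x=\mu K+(1-\mu)\kappa,\qquad V(g)=0,
\end{equation}
for a conformal metric $g$ and a vector $\Lambda\in\RR^{n+1}$. Its solutions form a compact set for $\mu$ in the \emph{closed} interval $[0,1]$. At $\mu=0$ they are the zeros of $V$ on the explicit family of round metrics, so no perturbation analysis is needed.

The multiplier $\Lambda\cdot x$ and the Taylor expansion of the Kazdan--Warner integral go back to \cite{CY91,CGY,Li95} and are also used in \cite{CHY,LNW}. That $\mu>0$ can be divided out of the Kazdan--Warner identity was noticed in \cite{CHY}, where a similar observation is attributed to Ji \cite{Ji}. What we add is to keep the divided identity as an equation. We use the degree of Fredholm maps, which Anderson \cite{An} applied to the Nirenberg problem on ${\mathbb S}^2$.

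\begin{remark}
Besides standard elliptic theory and degree theory, we quote three results: the local derivative estimates, the Liouville theorem and the Kazdan--Warner identity. They hold for every $1\le k\le n$, and all three are also used in \cite{LNW}. We do not reprove the further results of \cite{LNW}, such as the optimal decay estimate or the formula for the degree defined in \cite{Li89}.
\end{remark}

In Section \ref{S2} we prove the a priori estimate, assuming the convergence of second moments. That convergence and Lemma \ref{BM} are proved in Section \ref{S3}. Section \ref{S4} completes the proof of Theorem \ref{main}. The appendix deals with a point of regularity.

\section{A compactness result}\label{S2}

We prove the estimate in a form that covers both \eqref{eq} and \eqref{system}. From now on $n$, $k$ and $K$ are as in Theorem \ref{main}. Since $k\le n$, dependence of constants on $k$ is absorbed in dependence on $n$.

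\begin{theorem}\label{cpt}
For each $b>0$ there is $C=C(n,K,b)$ with the following property. If $g=w^{-2}g_0$ is admissible, $\|\ln\sigma_k(g)\|_{C^2(\Sn)}\le b$ and $V(g)=0$, then $\|\ln w\|_{C^3(\Sn)}\le C$.
\end{theorem}

\subsection{Notation and known results}

We use the following standard properties of $\Gamma_k$ (see \cite{CNS}). It is an open, convex, symmetric cone, and $\Gamma_k\subset\Gamma_j$ for $j\le k$. We have $\partial\sigma_k/\partial\lambda_j>0$ in $\Gamma_k$ and $\sigma_k=0$ on $\partial\Gamma_k$. The symmetric matrices with eigenvalues in $\Gamma_k$ form a convex cone, which is stable under adding non-negative matrices.

For $g=w^{-2}g_0$ with $w>0$,
\begin{equation}\label{Aw}
wA_g=\nabla^2w+\frac12\Big(w-\frac{|\nabla w|^2}{w}\Big)g_0 .
\end{equation}
For $P\in\Sn$, identify $P^\perp$ with $\RR^n$ by any linear isometry and put
\[
\Phi_P(y)=\frac{2y+(1-|y|^2)P}{1+|y|^2},\qquad U(y)=\frac2{1+|y|^2}.
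\]
Then $\Phi_P$ parametrizes $\Sn\setminus\{-P\}$, $\Phi_P^*g_0=U^2|dy|^2$, and $|\Phi_P(y)-P|\le2|y|$.

The three quoted results are as follows.

\medskip\noindent
{\bf (A) Local estimates} (Guan and Wang \cite{GW}; see also \cite{Chen,Li09}). {\it Let $g=e^{2\omega}|dy|^2$ be admissible in $B_2\subset\RR^n$, with $\|\ln\sigma_k(g)\|_{C^2(B_2)}\le b$ and $\omega\le b$. Then $\omega\in C^3$ and $|D\omega|+|D^2\omega|\le C(n,b)$ in $B_1$. If also $\omega(0)\ge-b$, then $\|\omega\|_{C^3(B_{1/2})}\le C(n,b)$.}

The last assertion follows from the preceding one by the Evans--Krylov and Schauder estimates. The appendix recalls why it is enough to assume $\omega\in C^2$.

\medskip\noindent
{\bf (B) Liouville theorem} (Li and Li \cite[Theorem 1.3]{LL}). {\it If $g=e^{2\omega}|dy|^2$ is admissible on $\RR^n$ and $\sigma_k(g)=\kappa$, then $e^{\omega}=2\delta/(\delta^2+|y-y_0|^2)$ for some $\delta>0$ and $y_0\in\RR^n$.}

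\medskip\noindent
{\bf (C) Kazdan--Warner identity} (Viaclovsky \cite{Via}, Han \cite{Han}). {\it Every $C^3$ metric $g$ on $\Sn$ conformal to $g_0$ satisfies $\int_{\Sn}\nabla\sigma_k(g)\,dv_g=0$.}

This is the identity $\int X(\sigma_k(g))\,dv_g=0$ for the conformal vector fields $X=\nabla x_j$, $1\le j\le n+1$. It passes from smooth metrics to $C^3$ metrics by density.

\subsection{Proof of Theorem \ref{cpt}}

We say that a sequence of conformal metrics $g_i$ \emph{concentrates at the points} $P_i\in\Sn$ if there are $c_i>0$ and $\eps_i\to0^+$ such that, in the coordinates $x=\Phi_{P_i}(\eps_iz)$,
\begin{equation}\label{conc}
g_i=c_i^2e^{2\omega_i}|dz|^2\qquad\text{with}\qquad\int_{\RR^n}(1+|z|^2)\,\big|e^{n\omega_i}-U^n\big|\,dz\to0 .
\end{equation}
Note that $\int(1+|z|^2)U^n\,dz<\infty$ because $n\ge3$.

\begin{lemma}\label{blow}
Let $g_i=w_i^{-2}g_0$ be admissible with $\|\ln\sigma_k(g_i)\|_{C^2(\Sn)}\le b$. If $w_i(P_i)=\min w_i\to0$, then $g_i$ concentrates at $P_i$.
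\end{lemma}

We postpone the proof to Section \ref{S3}. The next lemma will be used both for compactness and for computing the degree. Define
\[
N(P)=\nabla K(P)-\Delta K(P)\,P,\qquad P\in\Sn .
\]
The two terms are orthogonal, so \eqref{nd} says exactly that $N$ has no zero.

\begin{lemma}\label{dir}
If $g_i$ concentrates at $P_i$, then for all large $i$,
\[
V(g_i)+tN(P_i)\ne0\quad\text{for every }t\ge0 .
\]
\end{lemma}

\begin{proof}
Suppose that $V(g_i)+t_iN(P_i)=0$ with $t_i\ge0$ along a subsequence. Rescaling $g_i$ and $t_i$, we may assume $c_i=1$. Since $\nabla K$ is Lipschitz, \eqref{conc} gives
\[
V(g_i)=m_i\nabla K(P_i)+O(\eps_i),\qquad m_i=\int_{\RR^n} e^{n\omega_i}dz\to|\Sn| .
\]
Projecting onto $P_i^\perp$, we find $(m_i+t_i)\nabla K(P_i)=O(\eps_i)$. Hence
\begin{equation}\label{grad}
\nabla K(P_i)=O(\eps_i).
\end{equation}

The component along $P_i$ gives $P_i\cdot V(g_i)=t_i\Delta K(P_i)$. Let $\hat K_i=K\circ\Phi_{P_i}$. In the coordinates $y$, the vector field $\nabla(P_i\cdot x)$ is $-y\cdot D$. Therefore
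\[
-P_i\cdot\nabla K(\Phi_{P_i}(y))=y\cdot D\hat K_i(y)=y\cdot D\hat K_i(0)+D^2\hat K_i(0)(y,y)+|y|^2\theta_i(y).
\]
The Hessians $D^2\hat K_i$ are uniformly bounded on $\RR^n$ and equicontinuous at $0$. So $|\theta_i|\le C$, and $\theta_i(y)\to0$ as $y\to0$, uniformly in $i$. Putting $y=\eps_iz$ and integrating, we get
\[
-\frac{t_i}{\eps_i^2}\Delta K(P_i)=\int_{\RR^n}\Big[\frac{z\cdot D\hat K_i(0)}{\eps_i}+D^2\hat K_i(0)(z,z)+|z|^2\theta_i(\eps_iz)\Big]e^{n\omega_i}\,dz .
\]
By \eqref{grad}, the bracket is bounded by $C(1+|z|^2)$. By \eqref{conc}, we may thus replace $e^{n\omega_i}$ by the radial function $U^n$, with an error $o(1)$. The first term then integrates to $0$, and the third to $o(1)$ by dominated convergence. Since ${\rm tr}\,D^2\hat K_i(0)=4\Delta K(P_i)$, we obtain
\[
\Big(\frac{t_i}{\eps_i^2}+\frac4n\int_{\RR^n}|z|^2U^n\,dz\Big)\Delta K(P_i)\to0 .
\]
As $t_i\ge0$, it follows that $\Delta K(P_i)\to0$. Together with \eqref{grad}, this contradicts \eqref{nd}.
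\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
Lemma \ref{blow} and Lemma \ref{dir} with $t=0$ show that $\min w\ge1/C$. Then (A), applied in the charts $\Phi_P$, gives $|\nabla\ln w|\le C$. At a minimum point of $w$, \eqref{Aw} gives $A_g\ge\frac12g_0=\frac12w^2g$, so $\kappa(\min w)^{2k}\le e^b$. Hence $|\ln w|\le C$, and the last part of (A) finishes the proof.
\end{proof}

\section{Integral estimates and proof of Lemma \ref{blow}}\label{S3}

\begin{proof}[Proof of Lemma \ref{BM}]
The Ricci tensor of $e^{2\omega}|dy|^2$ is
\[
\Ric=-(n-2)(D^2\omega-D\omega\otimes D\omega)-\big({\rm tr}\,D^2\omega+(n-2)|D\omega|^2\big)I .
\]
The vector field $X=|D\omega|^{n-2}D\omega$ is $C^1$, and its derivative vanishes where $D\omega=0$. Elsewhere,
\begin{align*}
-{\rm div}X&=-|D\omega|^{n-4}\big(|D\omega|^2\,{\rm tr}\,D^2\omega+(n-2)D^2\omega(D\omega,D\omega)\big)\\
&=|D\omega|^{n-4}\,\Ric(D\omega,D\omega)\ge0 .
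\end{align*}

For $j=0,1,2,\dots$, let $E_j=\{y\in B:\omega(y)>j\}$ and $\eta=\min\{(\omega-j)^+,1\}$. Since $\eta=0$ on $\partial B$ and $0\le\eta\le1$,
\[
\int_B|D\eta|^n=\int_BX\cdot D\eta=-\int_B\eta\,{\rm div}X\le-\int_B{\rm div}X\le\int_{\partial B}|X|\le e^{-(n-1)(p+1)} .
\]
Now $\eta=1$ on $E_{j+1}$, and $D\eta=0$ a.e.\ outside $E_j$. The Sobolev and H\"older inequalities give
\[
|E_{j+1}|^{\frac{n-1}n}\le\|\eta\|_{L^{\frac n{n-1}}}\le\|D\eta\|_{L^1}\le\|D\eta\|_{L^n}|E_j|^{\frac{n-1}n}\le\big(e^{-(p+1)}|E_j|\big)^{\frac{n-1}n}.
\]
Thus $|E_j|\le e^{-(p+1)j}|B|$, and $\int_Be^{p\omega}\le|B|+\sum_{j\ge0}e^{p(j+1)}|E_j|\le3e^p|B|$.
\end{proof}

The assumption $k\ge n/2$ enters only through the following fact, due to Guan, Viaclovsky and Wang \cite{GVW}.

\begin{lemma}\label{ric}
Admissible metrics have positive Ricci curvature.
\end{lemma}

\begin{proof}
Let $\lambda_1$ be any eigenvalue of $A_g$ and $s$ the mean of the others. The corresponding eigenvalue of $\Ric_g=(n-2)A_g+\sigma_1(g)g$ is $(n-1)(\lambda_1+s)$. By convexity and symmetry, $(\lambda_1,s,\dots,s)\in\Gamma_k$. Since $k\ge2$, this point lies in $\Gamma_2$, so $(n-1)s=\partial\sigma_2/\partial\lambda_1>0$. Finally,
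\[
0<\sigma_k(\lambda_1,s,\dots,s)=\binom{n-1}{k-1}s^{k-1}\Big(\lambda_1+\frac{n-k}ks\Big),
\]
and $\frac{n-k}k\le1$ gives $\lambda_1+s>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{blow}]
{\it Step 1: Convergence on compact sets.} Let $f_i=\sigma_k(g_i)$, $c_i=(\kappa/f_i(P_i))^{1/(2k)}$ and $\eps_i=c_iw_i(P_i)\to0$. In the coordinates $x=\Phi_{P_i}(\eps_iz)$ we have $c_i^{-2}g_i=e^{2\omega_i}|dz|^2$, where
\[
e^{\omega_i(z)}=U(\eps_iz)\,\frac{w_i(P_i)}{w_i(x)}\le2=e^{\omega_i(0)} .
\]
The $\sigma_k$-curvature of this metric is $\kappa f_i(x)/f_i(P_i)$. As a function of $z$, it tends to $\kappa$ in $C^2_{loc}(\RR^n)$. By (A), $\omega_i$ is bounded in $C^3_{loc}(\RR^n)$. Any subsequential $C^2_{loc}$ limit defines a metric with eigenvalues in $\bar\Gamma_k$ and $\sigma_k=\kappa$, which is therefore admissible. The limit attains its maximum $\ln2$ at $0$, so by (B) it is $\ln U$. Hence
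\begin{equation}\label{loc}
\omega_i\to\ln U\quad\text{in }C^2_{loc}(\RR^n).
\end{equation}

{\it Step 2: The tail.} In the inverted coordinates $\zeta=z/|z|^2$,
\[
c_i^{-2}g_i=e^{2\omega_i^*}|d\zeta|^2,\qquad\omega_i^*(\zeta)=\omega_i(\zeta/|\zeta|^2)-2\ln|\zeta| .
\]
These are smooth conformal coordinates around $-P_i$, and $g_i$ is a metric on the whole sphere. So $\omega_i^*$ extends to a $C^2$ function on $\RR^n$. By \eqref{loc}, $\omega_i^*\to\ln U$ in $C^2_{loc}(\RR^n\setminus\{0\})$. For any fixed $r>0$ and all large $i$, we thus have
\[
\omega_i^*\le\ln2\quad\text{and}\quad|D\omega_i^*|\le2r\qquad\text{on }\partial B_r .
\]
Fix $r=r(n)$ so small that $|\partial B_r|(2r)^{n-1}\le e^{-(n-1)(5n+1)}$. By Lemma \ref{ric}, we can apply Lemma \ref{BM} to $\omega_i^*-\ln2$ with $p=5n$. This gives $i_0$ such that $\int_{B_r}e^{5n\omega_i^*}d\zeta\le C$ for $i\ge i_0$. For these $i$ and all $R\ge1/r$, H\"older's inequality yields
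\[
\int_{|z|>R}|z|^2e^{n\omega_i}dz=\int_{B_{1/R}}|\zeta|^{-2}e^{n\omega_i^*}d\zeta\le C\Big(\int_{B_{1/R}}|\zeta|^{-5/2}d\zeta\Big)^{4/5}\le CR^{-\frac{4n-10}5}.
\]
Since $n\ge3$, the right-hand side tends to $0$ as $R\to\infty$. Together with \eqref{loc}, this proves \eqref{conc}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{S4}

If $v$ solves \eqref{eq}, then $v\in C^3$ by (A) and $V(g_v)=0$ by (C). Part (a) therefore follows from Theorem \ref{cpt} with $w=v^{-2/(n-2)}$. The rest of this section proves (b).

\subsection{The degree on the round metrics}

By (B), if $g=w^{-2}g_0$ is admissible and $\sigma_k(g)=\kappa$, then
\[
w(\Phi_P(y))=\frac{\delta^2+|y-y_0|^2}{\delta(1+|y|^2)},
\]
so $w$ is a positive affine function $a_0-a\cdot x$. For any such function, \eqref{Aw} gives $A_g=\frac12(a_0^2-|a|^2)g$. The admissible solutions of $\sigma_k(g)=\kappa$ are therefore exactly the metrics
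\begin{equation}\label{round}
h_a=w_a^{-2}g_0,\qquad w_a(x)=\sqrt{1+|a|^2}-a\cdot x,\qquad a\in\RR^{n+1}.
\end{equation}
Write $a=|a|P$ and $\eps=\sqrt{1+|a|^2}-|a|$. Then $w_a(\Phi_P(y))=(\eps+\eps^{-1}|y|^2)/(1+|y|^2)$, and so
\begin{equation}\label{ha}
h_a=U(z)^2|dz|^2\quad\text{in the coordinates }x=\Phi_P(\eps z).
\end{equation}

Define $G:\RR^{n+1}\to\RR^{n+1}$ by $G(a)=V(h_a)$. The next lemma is the analogue for $G$ of a degree formula in \cite{CGY,Li95}.

\begin{lemma}\label{degG}
For large $R$, the map $G$ has no zero with $|a|\ge R$, and
\[
\deg(G,B_R,0)=\deg(\nabla K,\Crit_-(K))-(-1)^n .
\]
\end{lemma}

\begin{proof}
By \eqref{ha}, if $|a_i|\to\infty$, then $h_{a_i}$ concentrates at $a_i/|a_i|$. By Lemma \ref{dir}, there is $R$ such that $G(a)+tN(a/|a|)\ne0$ whenever $|a|\ge R$ and $t\ge0$. The linear homotopy then shows that $\deg(G,B_R,0)$ equals the degree $d$ of $N/|N|:\Sn\to\Sn$.

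Both $d$ and $\deg(\nabla K,\Crit_-(K))$ are stable under $C^2$-small perturbations. To compare them, we may thus assume that $K$ is a smooth Morse function. Fix $L>1+\max|\Delta K|$ and extend $N$ to an annulus by
\[
\Psi(rP)=\nabla K(P)+\big(1-r-\Delta K(P)\big)P,\qquad P\in\Sn,\quad1\le r\le L .
\]
On the outer sphere $\Psi\cdot P<0$, so $\Psi/|\Psi|$ has degree $(-1)^{n+1}$ there. The zeros of $\Psi$ are the points $rP$ with $P\in\Crit_-(K)$ and $r=1-\Delta K(P)$. At such a point, $D\Psi$ is block triangular with respect to $P^\perp\oplus\RR P$, with diagonal blocks $r^{-1}\nabla^2K(P)$ and $-1$. Summing the indices, we get
\[
(-1)^{n+1}-d=-\deg(\nabla K,\Crit_-(K)).\qedhere
\]
\end{proof}

\subsection{The continuation argument}

We use the homotopy invariance and the reduction property of the degree of Fredholm maps \cite{FPR,BF98}; for the latter property see also \cite[Proposition 2.5.3]{Pej}. The orientation required by this theory exists whenever the domain is simply connected \cite{FPR,BF00}.

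\medskip\noindent
{\bf (D) Degree of Fredholm maps.} {\it Let $X,Y$ be real Banach spaces and $\Omega\subset X$ open and convex. Let $H:[0,1]\times\Omega\to Y$ be smooth. Suppose that each $H_\mu=H(\mu,\cdot)$ is Fredholm of index zero and that $H^{-1}(0)$ is compact. Then, after a choice of orientation, the integer $\deg(H_\mu,\Omega,0)$ is defined, is independent of $\mu$, and vanishes if $H_\mu$ has no zero.

If $H_0$ is transverse to a finite-dimensional subspace $Y_0\subset Y$ and the manifold $Z=H_0^{-1}(Y_0)$ is connected, then this integer equals, up to sign, the Brouwer degree at $0$ of $H_0|_Z:Z\to Y_0$.}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $\alpha\in(0,1)$ and let
\[
\mathcal A=\{w\in C^{2,\alpha}(\Sn):\ w>0,\ w^{-2}g_0\text{ is admissible}\}.
\]
This set is open. It is convex by \eqref{Aw}, because $|\xi|^2/w$ is a convex function of $(w,\xi)$ for $w>0$ (the same observation appears in the appendix of \cite{LNW}). Let $\Omega=\mathcal A\times\RR^{n+1}$, $Y=C^{\alpha}(\Sn)\times\RR^{n+1}$ and $K_\mu=\mu K+(1-\mu)\kappa$. Define
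\[
H_\mu(w,\Lambda)=\big(\sigma_k(g)+\Lambda\cdot x-K_\mu,\ V(g)\big),\qquad g=w^{-2}g_0 .
\]
The map $H$ is smooth. The linearization of $w\mapsto\sigma_k(g)$ on $\mathcal A$ is a scalar second order elliptic operator, so it is Fredholm of index zero. The derivative of $H_\mu$ is a finite rank perturbation of the direct sum of this operator and the identity of $\RR^{n+1}$. Hence $H_\mu$ is Fredholm of index zero.

\medskip
{\it Step 1: $H^{-1}(0)$ is compact.} Suppose that the first component of $H_\mu(w,\Lambda)$ vanishes. Then $w\in C^3$ by (A). Taking the scalar product of (C) with $\Lambda$ gives
\begin{equation}\label{mult}
\int_{\Sn}|\nabla(\Lambda\cdot x)|^2\,dv_g=\mu\,\Lambda\cdot V(g).
\end{equation}
At a zero of $H$ we therefore have $\Lambda=0$, $\sigma_k(g)=K_\mu$ and $V(g)=0$. Theorem \ref{cpt} bounds $\ln w$ in $C^3$, uniformly for $\mu\in[0,1]$. So any sequence of zeros has a subsequence converging in $[0,1]\times C^{2,\alpha}(\Sn)\times\RR^{n+1}$. In the limit, $w>0$, $\lambda(A_g)\in\bar\Gamma_k$ and $\sigma_k(g)=K_\mu>0$, so $w\in\mathcal A$.

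\medskip
{\it Step 2: $H_0$ is transverse to $Y_0=\{0\}\times\RR^{n+1}$.} By \eqref{mult} with $\mu=0$ and by \eqref{round},
\[
Z=H_0^{-1}(Y_0)=\{(w_a,0):a\in\RR^{n+1}\},
\]
which is a smoothly embedded copy of $\RR^{n+1}$. We must show that the derivative of the first component of $H_0$ is onto at each $(w_a,0)$. In the direction $(w_a\phi,\Lambda)$, this derivative is $\mathcal L\phi+\Lambda\cdot x$, where
\[
\mathcal L\phi=\frac d{dt}\Big|_{t=0}\sigma_k(e^{-2t\phi}h_a)=2^{1-k}\binom{n-1}{k-1}(\Delta_{h_a}+n)\phi .
\]
Since $h_a$ is isometric to $g_0$, the range of $\mathcal L$ has codimension $n+1$ in $C^\alpha(\Sn)$. It thus suffices to show that $\mathcal L\phi=\Lambda\cdot x$ implies $\Lambda=0$. Such a $\phi$ is smooth. Apply (C) to $e^{-2t\phi}h_a$ and differentiate at $t=0$. As $\sigma_k(h_a)$ is constant, we get $\int\nabla(\Lambda\cdot x)\,dv_{h_a}=0$. Taking the scalar product with $\Lambda$ gives $\Lambda=0$.

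\medskip
{\it Step 3: Conclusion.} On $Z$ we have $H_0(w_a,0)=(0,G(a))$. By (D) and Lemma \ref{degG},
\[
\deg(H_1,\Omega,0)=\deg(H_0,\Omega,0)=\pm\big(\deg(\nabla K,\Crit_-(K))-(-1)^n\big)\ne0 .
\]
Hence $H_1$ has a zero $(w,\Lambda)$. By Step 1, $\Lambda=0$, and so $v=w^{-(n-2)/2}$ solves \eqref{eq}.
\end{proof}

\appendix
\section{The local estimates for $C^2$ solutions}

The bound on $|D\omega|+|D^2\omega|$ in (A) is usually stated for $C^4$ solutions. The following routine approximation extends it to $\omega\in C^2$ with $f=\sigma_k(g)\in C^2$.

Write the equation as $F(u)=f$, where $u=(\omega,D\omega,D^2\omega)$ and $F$ is smooth. The equation is elliptic, so difference quotients and linear theory \cite{GT} give $\omega\in C^3\cap W^{4,p}_{loc}$ for all $p<\infty$. Thus $u\in C^1\cap W^{2,p}_{loc}$. Let a subscript $\delta$ denote mollification at scale $\delta$. By the chain rule, locally uniformly as $\delta\to0$,
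\[
D^2\big(F(u_\delta)-f_\delta\big)=F'(u_\delta)(D^2u)_\delta-\big(F'(u)D^2u\big)_\delta+o(1).
\]
Since $u$ is locally Lipschitz, the difference on the right is at most $C\delta\,(|D^2u|)_\delta\le C\delta^{1-n/p}$. Taking $p>n$, we see that $F(u_\delta)\to f$ in $C^2_{loc}$. For small $\delta$, the smooth metric $e^{2\omega_\delta}|dy|^2$ is admissible in $B_{3/2}$, and $\omega_\delta\le b$ there. We apply the estimate for smooth solutions to it and let $\delta\to0$.

\end{document}
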